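\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmrot}{Theorem \ref{thm:rot}}
\newtheorem*{thmbih}{Theorem \ref{thm:bih}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\id}{I}
\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lm}{\lambda_{\max}}
\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic cmc hypersurfaces]{Biharmonic cmc hypersurfaces with a multiple largest principal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

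\begin{abstract}
We show that a hypersurface with constant mean curvature (cmc hypersurface) in a sphere is rotational as soon as its largest principal curvature has, on some open set, multiplicity at least half the dimension. Combining this with Simons' formula, we obtain an asymptotically sharp gap theorem. As a consequence, the Balmu\c s--Montaldo--Oniciuc classification conjecture holds, in every dimension, for complete cmc hypersurfaces with this property, and for compact cmc hypersurfaces whose largest principal curvature has any constant multiplicity greater than one. Nothing is assumed about the other principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold is \textit{biharmonic} when its inclusion map $\psi$ is a critical point of the bienergy $\frac12\int|\tau(\psi)|^2$, where $\tau(\psi)$ is the tension field. Minimal submanifolds have this property, and the remaining examples are called \textit{proper-biharmonic}.

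Let $\s^n(c)$ be the sphere of curvature $c$, and $\s^n=\s^n(1)$. The only known proper-biharmonic hypersurfaces of $\s^{m+1}$ are the open parts of
\begin{equation}\label{eq:standard}
\s^m(2)\qquad\text{and}\qquad \s^{m_1}(2)\times\s^{m_2}(2),\quad m_1+m_2=m,\quad m_1>m_2\geq1.
\end{equation}
We call them \textit{standard}. Balmu\c s, Montaldo and Oniciuc conjectured in \cite{BMO1} that there are no others. The analogous problems in Euclidean and hyperbolic spaces were recently settled (see \cite{FHY,W}). In the sphere the conjecture is open even for hypersurfaces with constant mean curvature (cmc hypersurfaces). For these, proper biharmonicity means that $H\neq0$ and that the shape operator satisfies $|A|^2=m$, so the question is a case of Chern's problem on hypersurfaces with constant mean and scalar curvatures.

The same question governs the situation in $\s^n\times\R$. Indeed, Fetcu, Oniciuc and Rosenberg \cite{FOR} proved that the proper-biharmonic cmc hypersurfaces of this space are vertical cylinders over those of $\s^n$ (see also \cite{BMOR}).

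The conjecture holds for hypersurfaces with at most two distinct principal curvatures \cite{BMO1}, for compact hypersurfaces of $\s^4$ and compact cmc hypersurfaces with three distinct principal curvatures everywhere \cite{BMO2}, and for isoparametric hypersurfaces \cite{IIU}. Gaps for the mean curvature were found in \cite{BO,Ni}. Closed cmc hypersurfaces on which every principal curvature has constant multiplicity and satisfies Dupin's condition are studied in \cite{Dup}.

Here we impose a condition on a single principal curvature, the largest one, denoted by $\lm$. The others may be simple, may cross, and may be arbitrarily many. Our first result is local. It extends, for the largest principal curvature of a cmc hypersurface, the classical fact that a principal curvature of multiplicity $m-1$ leads to rotation hypersurfaces (see Otsuki \cite{O} and do Carmo and Dajczer \cite{dCD}).

\begin{thmrot}
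Let $\Sigma^m$, $m\geq3$, be a cmc hypersurface in $\s^{m+1}$, possibly minimal. If $\lm$ has multiplicity $p\geq m/2$ on a non-empty open set, then $\Sigma^m$ is $p$-rotational, i.e. locally invariant under the rotations of a $(p+1)$-dimensional subspace of $\R^{m+2}$.
\end{thmrot}

Along a leaf of $\lm$, the remaining principal curvatures are described by an affine family of positive definite matrices. We continue this family along a suitable complex great circle, where a positivity property keeps the poles of the mean curvature from cancelling. We then show that, for a complete proper-biharmonic cmc hypersurface, constant multiplicity at least two near a maximum point of $\lm$ already forces multiplicity greater than $m/2$. This gives our main result, in which the unit normal points in the direction of the mean curvature vector.

\begin{thmbih}
Let $\Sigma^m$, $m\geq3$, be a complete proper-biharmonic cmc hypersurface in $\s^{m+1}$. Then the following are equivalent:
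\begin{enumerate}
\item $\Sigma^m$ is standard;
\item $\lm$ has multiplicity at least $m/2$ on a non-empty open set;
\item $\lm$ has a local maximum near which its multiplicity is constant and at least two;
\item $\lm$ is constant on a non-empty open set;
\item $\Sigma^m$ is $p$-rotational for some $p>m(1-H)/2$.
\end{enumerate}
In particular, if $\Sigma^m$ is compact and $\lm$ has constant multiplicity at least two, then $\Sigma^m$ is standard.
\end{thmbih}

It follows from a gap theorem (Theorem \ref{thm:gap}) valid whenever $|A|^2$ is a constant smaller than $m(1+2H^2)$, a bound which is asymptotically sharp.

These results fall short of the full conjecture. We assume that the mean curvature is constant, and we do not treat hypersurfaces on which $\lm$ is simple on a dense set and nowhere locally constant.

\section{Preliminaries}

Let $x:\Sigma^m\to\s^{m+1}\subset\R^{m+2}$, $m\geq3$, be a connected immersed cmc hypersurface, with unit normal $\eta$, shape operator $A$ given by $d\eta=-dx\circ A$, and mean curvature $H=\frac1m\trace A$. If $H\neq0$, we choose $\eta$ so that $H>0$. We recall that cmc hypersurfaces are real analytic.

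With $\Delta=\trace\nabla^2$, we have
\begin{equation}\label{eq:lap}
\Delta x=-mx+mH\eta,\qquad \Delta\eta=mHx-|A|^2\eta,
\end{equation}
and Simons' formula \cite{S}, in the form given by Nomizu and Smyth \cite{NS}, reads
\begin{equation}\label{eq:simons}
\Delta A=mHA^2+(m-|A|^2)A-mH\id.
\end{equation}
The Codazzi equation gives
\begin{equation}\label{eq:div}
\Div A=0,\qquad \Div A^2=\tfrac12\nabla|A|^2.
\end{equation}

\begin{definition}
A principal curvature $\lambda$ is \textit{Dupin of multiplicity $p$} on an open set $U$ if its multiplicity is $p$ at every point of $U$ and $d\lambda$ vanishes on $E=\ker(A-\lambda\id)$.
\end{definition}

A principal curvature of constant multiplicity $p$ is smooth, its distribution $E$ is integrable, and it is automatically Dupin when $p\geq2$ (see \cite[Chapter 2]{CR}).

\begin{definition}
Let $1\leq p\leq m$. We say that $\Sigma^m$ is \textit{$p$-rotational} if there is a $(p+1)$-dimensional subspace $V\subset\R^{m+2}$ such that the projection of $x$ on $V$ is not identically zero and $\langle Kx,\eta\rangle=0$ on $\Sigma^m$ for all $K\in\mathfrak{so}(V)$, where $K$ is extended by zero on $V^\perp$.
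\end{definition}

We will need the next two theorems.

\begin{theorem}[Omori--Yau, \cite{Y}]\label{OY}
Let $u$ be a $C^2$ function, bounded from above, on a complete Riemannian manifold whose Ricci curvature is bounded from below. Then there are points $q_j$ such that $u(q_j)\to\sup u$, $|\nabla u|(q_j)\to0$ and $\limsup\Delta u(q_j)\leq0$.
\end{theorem}

By the Gauss equation, this applies to every complete hypersurface of $\s^{m+1}$ with $|A|$ bounded.

\begin{theorem}[\cite{L}]\label{thm:lawson}
A hypersurface of $\s^{m+1}$ with $\nabla A=0$ is an open part of a totally umbilical hypersphere or of a standard product of two round spheres.
\end{theorem}

\section{Cmc hypersurfaces with a multiple largest principal curvature}

We begin with a lemma on matrices.

\begin{lemma}\label{l:pencil}
Let $p,k\geq1$ and let $N(\xi)=N_0+N_\xi$, $\xi\in\R^{p+1}$, be real symmetric $k\times k$ matrices, where $N_0$ is fixed and $N_\xi$ is linear in $\xi$. Suppose that, on a non-empty open subset of the unit sphere $\s^p$, the matrix $N(\xi)$ is positive definite and $\trace N(\xi)^{-1}$ equals a constant $\kappa$. Then
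\begin{enumerate}
\item $\trace N_0\geq k^2/\kappa$;
\item if $p\geq k$, then $N(\xi)$ does not depend on $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial
$$
P(\xi)=\trace\adj N(\xi)-\kappa\det N(\xi)
$$
vanishes on an open subset of $\s^p$, hence on all of $\s^p$. At every point of $\s^p$ where $N(\xi)>0$ we therefore have $\trace N(\xi)^{-1}=\kappa$, and so $N(\xi)\geq\kappa^{-1}\id$. The set of such points is thus open and closed. It follows that $N(\xi)>0$ on $\s^p$ and, by convexity, on the closed unit ball. The Cauchy--Schwarz inequality gives $\trace N(\pm\xi)\geq k^2/\kappa$ for $\xi\in\s^p$, and averaging over the two signs proves (1).

Now let $p\geq k$ and suppose that $N$ is not constant. Then some $N_\xi$ has a negative eigenvalue, so the closed set on which $N(\xi)$ fails to be positive definite is non-empty. Let $Ru$, with $|u|=1$, be a point of this set closest to the origin. Then $R>1$, and $N(Ru)$ is positive semidefinite, with a unit vector $w$ in its kernel.

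The affine function $\ell(\xi)=\langle N(\xi)w,w\rangle$ is positive for $|\xi|<R$ and vanishes at $Ru$. Hence $\langle N_vw,w\rangle=0$ for all $v\perp u$. Thus $v\mapsto N_vw$ maps the $p$-dimensional space $u^\perp$ into the $(k-1)$-dimensional space $w^\perp$, and there is a unit vector $v\perp u$ with
\begin{equation}\label{eq:vw}
N_vw=0.
\end{equation}

The entire function $z\mapsto P(u\cos z+v\sin z)$ vanishes for real $z$, so it also vanishes at $z=is$, $s\in\R$. For $\cosh s<R$, put
$$
G=N(u\cosh s)>0,\qquad K=(\sinh s)N_v,\qquad M=G+iK.
$$
The matrix $M=N(u\cosh s+iv\sinh s)$ is invertible, since its Hermitian part $G$ is positive definite. Therefore $\trace M^{-1}=\kappa$. Moreover,
$$
\tfrac12\big(M^{-1}+\overline M^{\,-1}\big)=M^{-1}G\,\overline M^{\,-1}=D^{-1},\qquad\text{where}\quad D=G+KG^{-1}K>0.
$$
By \eqref{eq:vw}, $\langle Dw,w\rangle=\ell(u\cosh s)$. Taking traces, we obtain
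$$
\kappa=\trace D^{-1}\geq\frac1{\ell(u\cosh s)}.
$$
The right-hand side tends to infinity as $\cosh s\to R$, a contradiction.
\end{proof}

The next proposition shows where such matrices come from. Its proof uses the classical description of a hypersurface as the envelope of a family of curvature spheres (see \cite{CR,DT}).

\begin{proposition}\label{p:leaf}
Let $\Sigma^m$ be a cmc hypersurface in $\s^{m+1}$, and assume that $\lambda=\lm$ is Dupin of multiplicity $p<m$ on a non-empty open set $U$. Let $k=m-p$.
\begin{enumerate}
\item If $\lambda$ has a local maximum at a point of $U$, then at that point $\lambda>0$ and
\begin{equation}\label{eq:neck}
mH\leq p\lambda-\frac{k}{\lambda}.
\end{equation}
\item If $p\geq k$, then $\Sigma^m$ is $p$-rotational.
\end{enumerate}
\end{proposition}

\begin{proof}
After shrinking $U$ around any given point, the leaves of $E=\ker(A-\lambda\id)$ are the connected fibers of a submersion $\pi:U\to L$ onto a connected $k$-dimensional manifold. The operator $C=\lambda\id-A$ vanishes on $E$, is positive definite on $E^\perp$, and its trace $m(\lambda-H)$ is constant on each leaf.

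Consider the Lorentz space $\R^{m+2}\times\R$, with $\langle(a,s),(b,t)\rangle=\langle a,b\rangle-st$, and put
$$
e=(0,1),\qquad X=(x,1),\qquad Y=(\eta,0)+\lambda X.
$$
Then $dY=dX\circ C+X\,d\lambda$, and
\begin{equation}\label{eq:XY}
\begin{gathered}
\langle X,X\rangle=\langle X,Y\rangle=\langle X,dY\rangle=0,\qquad\langle Y,Y\rangle=1,\\
\langle X,e\rangle=-1,\qquad\langle Y,e\rangle=-\lambda,\\
\langle dY,dY\rangle=\langle C\cdot,C\cdot\rangle,\qquad\langle dX,dY\rangle=\langle\cdot,C\cdot\rangle.
\end{gathered}
\end{equation}
Since $dY$ vanishes on $E$, the map $Y$ descends to a spacelike immersion of $L$. We endow $L$ with the induced metric. In this proof, gradients and Hessians are taken on $L$.

For $l\in L$, let $\mathcal N_l$ be the orthogonal complement of $Y(l)$ and $dY(T_lL)$. It is a Lorentzian space of dimension $p+2$. For $\zeta\in\mathcal N_l$, define a symmetric operator $B_\zeta$ on $T_lL$ by
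$$
\langle B_\zeta a,b\rangle=-\langle\Hess Y(a,b),\zeta\rangle.
$$
If $q\in\pi^{-1}(l)$, then $X(q)\in\mathcal N_l$. Identify $T_lL$ with $E_q^\perp$ through $d\pi$. Differentiating $\langle X,dY\rangle=0$, we see that the bilinear form associated to $B_{X(q)}$ is $\langle dX,dY\rangle$. The last line of \eqref{eq:XY} then gives
\begin{equation}\label{eq:BC}
B_{X(q)}=\big(C|_{E_q^\perp}\big)^{-1}.
\end{equation}

Next, write $e=-\lambda Y-dY(\nabla\lambda)+Z$, with $Z\in\mathcal N$. Then $\langle Z,Z\rangle=-W$, where $W=1+\lambda^2+|\nabla\lambda|^2$. Taking the Hessian of $\lambda=-\langle Y,e\rangle$, we find
$$
B_Z=\lambda\id+\Hess\lambda.
$$
Let $V_l$ be the set of vectors of $\mathcal N_l$ orthogonal to $Z$, or equivalently to $e$. It is a $(p+1)$-dimensional subspace of $e^\perp=\R^{m+2}$. Since $X$ is null and $\langle X,Z\rangle=-1$, along $\pi^{-1}(l)$ we have
\begin{equation}\label{eq:leaf}
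X=\frac ZW+\frac\xi{\sqrt W},\qquad \xi\in V_l,\quad|\xi|=1.
\end{equation}
As $X$ is an immersion and the leaf has dimension $p$, the vectors $\xi$ fill an open subset of the unit sphere of $V_l$. By \eqref{eq:BC}, Lemma \ref{l:pencil} applies with
$$
N_0=\frac{\lambda\id+\Hess\lambda}{W},\qquad N_\xi=\frac{B_\xi}{\sqrt W},\qquad\kappa=m(\lambda-H).
$$

At a local maximum of $\lambda$, the first part of the lemma yields
$$
\frac{k\lambda}{1+\lambda^2}\geq\trace N_0\geq\frac{k^2}{m(\lambda-H)}>0.
$$
Hence $\lambda>0$ and $m(\lambda-H)\geq k(\lambda+1/\lambda)$, which is \eqref{eq:neck}.

If $p\geq k$, the second part of the lemma shows that $B_\xi=0$ for all $l\in L$ and $\xi\in V_l$. Let $\xi$ be a section of the bundle $(V_l)$, that is, a vector field orthogonal to $Y$, $e$ and the image of $dY$. Then
$$
\langle d\xi,Y\rangle=0,\qquad\langle d\xi,e\rangle=0,\qquad\langle d\xi(a),dY(b)\rangle=\langle B_\xi a,b\rangle=0.
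$$
So $d\xi$ takes values in $V_l$, and $V_l=V$ does not depend on $l$. Since $Z\perp V$, equation \eqref{eq:leaf} says that each leaf is open in a $p$-dimensional orbit of $SO(V)$. Thus $\langle Kx,\eta\rangle=0$ on $U$ for all $K\in\mathfrak{so}(V)$, and, by analyticity, this holds on $\Sigma^m$.
\end{proof}

\begin{theorem}\label{thm:rot}
Let $\Sigma^m$, $m\geq3$, be a cmc hypersurface in $\s^{m+1}$, possibly minimal. If $\lm$ has multiplicity $p\geq m/2$ on a non-empty open set, then $\Sigma^m$ is $p$-rotational.
\end{theorem}

\begin{proof}
If $p=m$, then $\Sigma^m$ is totally umbilical by analyticity, and hence $m$-rotational. Otherwise, $\lm$ is Dupin on the given set, because $p\geq2$, and we apply Proposition \ref{p:leaf}(2).
\end{proof}

\section{A gap theorem for cmc hypersurfaces in $\s^{m+1}$}

In this section $\Sigma^m$ is a complete cmc hypersurface with $H>0$ and $|A|^2\leq S$, for a constant $S$. Let
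$$
Q(t)=mHt^2+(m-S)t-mH=mH(t-\lambda_+)(t-\lambda_-),
$$
where $\lambda_+>0$ and $\lambda_-=-1/\lambda_+$, and define the real numbers
$$
m_+=m\,\frac{H-\lambda_-}{\lambda_+-\lambda_-},\qquad m_-=m\,\frac{\lambda_+-H}{\lambda_+-\lambda_-}=m-m_+.
$$
Since $\lambda_++\lambda_-=(S-m)/(mH)$, we have
\begin{equation}\label{eq:range}
S<m(1+2H^2)\quad\Longleftrightarrow\quad m_-<\frac m2<m_+.
\end{equation}
Also, evaluating $Q$ at $H$ gives
\begin{equation}\label{eq:phi}
S-mH^2=m(\lambda_+-H)(H-\lambda_-).
\end{equation}

\begin{lemma}\label{l:upper}
We have $\lm\leq\lambda_+$ on $\Sigma^m$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth convex function which vanishes on $(-\infty,\lambda_+]$ and is positive on $(\lambda_+,\infty)$. The function $B\mapsto\trace\varphi(B)$ is smooth and convex on symmetric matrices, with gradient $\varphi'(B)$. Let $u=\trace\varphi(A)$, and denote the principal curvatures by $\lambda_i$. From \eqref{eq:simons}, and since $\varphi'(\lambda_i)=0$ unless $\lambda_i>\lambda_+>0$, we get
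$$
\Delta u\geq\trace\big(\varphi'(A)\Delta A\big)\geq\sum_{i}\varphi'(\lambda_i)Q(\lambda_i)\geq\varphi'(\lm)Q(\lm).
$$
If $\sup u>0$, then, along the sequence given by Theorem \ref{OY}, we eventually have $\lm\geq\lambda_++\delta$ for some $\delta>0$. The right-hand side then stays above a positive constant, a contradiction. Hence $u=0$.
\end{proof}

Our next result does not require $|A|$ to be constant.

\begin{proposition}\label{p:mult}
If $\lm$ has a local maximum near which it is Dupin of multiplicity $p$, then $p\geq m_+$. If, moreover, $S<m(1+2H^2)$, then $p>m/2$ and $\Sigma^m$ is $p$-rotational.
\end{proposition}

\begin{proof}
Since $H\leq\lm\leq\lambda_+$, we have $m_+\leq m$, which settles the first claim when $p=m$. If $p<m$, the right-hand side of \eqref{eq:neck} increases with $\lambda$, and Lemma \ref{l:upper} gives
$$
mH\leq p\lambda_++(m-p)\lambda_-,
$$
that is, $p\geq m_+$. The second claim follows from \eqref{eq:range} and Theorem \ref{thm:rot}.
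\end{proof}

\begin{proposition}\label{p:parallel}
If $|A|^2=S$ on $\Sigma^m$ and $\Sigma^m$ is $p$-rotational with $p>m_-$, then $\nabla A=0$.
\end{proposition}

\begin{proof}
Let $y$ and $\eta^V$ be the projections of $x$ and $\eta$ on the subspace $V$, and let $\rho=|y|^2\leq1$. The open set $\Omega=\{\rho>0\}$ is dense, by analyticity. Since $\langle Ky,\eta^V\rangle=0$ for all $K\in\mathfrak{so}(V)$, there is a smooth function $\mu$ on $\Omega$ such that $\eta^V=-\mu y$. For $a\in V$, with tangent part $a^\top$, differentiating $\langle\eta,a\rangle=-\mu\langle x,a\rangle$ gives
\begin{equation}\label{eq:mu}
(A-\mu\id)a^\top=\langle x,a\rangle\nabla\mu.
\end{equation}
At a point of $\Omega$, the vectors of $V\cap y^\perp$ are orthogonal to $x$ and $\eta$, hence tangent. By \eqref{eq:mu}, $\mu$ is a principal curvature of multiplicity at least $p$. In particular, $|\mu|\leq\sqrt S$. If $p=m$, then $\Sigma^m$ is totally umbilical, so we assume that $p<m$. Put $\mu_*=\inf_\Omega\mu$.

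\smallskip
\noindent\textbf{Step I: $\mu_*>\lambda_-$.} The operator $A-H\id$ is traceless and has $p$ eigenvalues equal to $\mu-H$. The Cauchy--Schwarz inequality for the other $m-p$ eigenvalues gives
$$
S-mH^2\geq\frac{mp}{m-p}(\mu-H)^2.
$$
If $\mu_*\leq\lambda_-$, then, using \eqref{eq:phi} and $\lambda_-<H$, we obtain
$$
p(H-\lambda_-)\leq(m-p)(\lambda_+-H).
$$
This means that $p\leq m_-$, contrary to the hypothesis.

\smallskip
\noindent\textbf{Step II: $\mu=\lambda_+$.} From \eqref{eq:lap}, we have
$$
\Delta y=-m(1+H\mu)y,\qquad\Delta(\mu y)=-(mH+S\mu)y,
$$
and therefore $(\Delta\mu)y+2\,dy(\nabla\mu)=Q(\mu)y$. Consider on $\Omega$ the operator $\mathcal Df=\Delta f+\langle\nabla\log\rho,\nabla f\rangle$. Then
\begin{equation}\label{eq:D}
\mathcal D\mu=Q(\mu),\qquad\mathcal D\log\rho=\frac{\Delta\rho}{\rho}\geq-c_0,
\end{equation}
where $c_0=2m(1+H\sqrt S)$.

Fix $s>0$. The function $u=\rho e^{-s\mu}$, extended by zero outside $\Omega$, is continuous and bounded on $\Sigma^m$. Let $u^*>0$ be its supremum. Choose a smooth non-decreasing function $\chi$ which is constant on $(-\infty,u^*/4]$ and equal to $\log$ on $[u^*/2,\infty)$. Then $f=\chi\circ u$ is smooth on $\Sigma^m$, and we take for it a sequence $q_j$ as in Theorem \ref{OY}.

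We have $u(q_j)\to u^*$. Thus, for large $j$, $f=\log\rho-s\mu$ near $q_j$, and $\rho(q_j)$ is bounded away from zero. As $|\nabla\log\rho|\leq2\rho^{-1/2}$, it follows that $\limsup\mathcal Df(q_j)\leq0$. Passing to a subsequence, we may assume that $\mu(q_j)$ converges to some $\mu_s$, and \eqref{eq:D} gives
$$
Q(\mu_s)\geq-\frac{c_0}s.
$$
On the other hand, $e^{-s\mu_s}\geq u^*\geq\rho(q)e^{-s\mu(q)}$ for every $q\in\Omega$, so that
$$
\mu_*\leq\mu_s\leq\mu(q)-\frac{\log\rho(q)}s.
$$
Hence $\mu_s\to\mu_*$ as $s\to\infty$, and $Q(\mu_*)\geq0$. By Step I, $\mu_*\geq\lambda_+$, and Lemma \ref{l:upper} shows that $\mu=\lambda_+$ on $\Omega$.

\smallskip
\noindent\textbf{Step III: $\nabla A=0$.} Now $\mu$ is a constant root of $Q$. For $a\in V$, we have
$$
\nabla a^\top=-\langle x,a\rangle\id+\langle\eta,a\rangle A=-\langle x,a\rangle(\id+\mu A).
$$
The symmetric tensor $A(A-\mu\id)$ is divergence-free by \eqref{eq:div}, and it annihilates $a^\top$ by \eqref{eq:mu}. Therefore
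$$
0=\Div\big(A(A-\mu\id)a^\top\big)=-\langle x,a\rangle\trace\big(A(A-\mu\id)(\id+\mu A)\big).
$$
Since $Q(t)=\frac{mH}{\mu}(t-\mu)(1+\mu t)$, we get $\trace(AQ(A))=0$ on $\Omega$, and so on $\Sigma^m$. Finally, \eqref{eq:simons} gives
$$
0=\tfrac12\Delta|A|^2=|\nabla A|^2+\trace(AQ(A))=|\nabla A|^2.\qedhere
$$
\end{proof}

We can now prove the gap theorem.

\begin{theorem}\label{thm:gap}
Let $\Sigma^m$, $m\geq3$, be a complete hypersurface in $\s^{m+1}$ with constant mean curvature $H>0$ and constant scalar curvature. Assume that either
\begin{enumerate}
\item $\lm$ has multiplicity at least $m/2$ on a non-empty open set; or
\item $\lm$ has a local maximum near which it is Dupin.
\end{enumerate}
Then either $|A|^2\geq m(1+2H^2)$, or $\nabla A=0$ and the image of $\Sigma^m$ is a small hypersphere or a standard product of two round spheres.
\end{theorem}

\begin{proof}
By the Gauss equation, $S=|A|^2$ is constant. Suppose that $S<m(1+2H^2)$. In the first case, the multiplicity of $\lm$ is constant on a smaller open set, and we use Theorem \ref{thm:rot}. In the second case, we use Proposition \ref{p:mult}. Either way, $\Sigma^m$ is $p$-rotational with $p\geq m/2$, and $m/2>m_-$ by \eqref{eq:range}. Proposition \ref{p:parallel}, Theorem \ref{thm:lawson} and completeness give the conclusion.
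\end{proof}

\begin{remark}
For every $r\geq2$ and $\theta\in(0,\pi/4)$ there is a compact isoparametric hypersurface of dimension $m=2r+2$, with principal curvatures $\cot(\theta+j\pi/4)$, $j=0,1,2,3$, of multiplicities $r,1,r,1$ (see \cite[Chapter 3]{CR}). It satisfies hypothesis (2) of Theorem \ref{thm:gap}, and $\nabla A\neq0$. For fixed $\theta$ and $r\to\infty$,
$$
H\to\cot2\theta,\qquad\frac{|A|^2}m\to1+2\cot^22\theta.
$$
Hence the bound $m(1+2H^2)$ is asymptotically sharp for every $H>0$.

Those examples which have $H>0$ are not $p$-rotational for any $p$. Otherwise $\mu$ would be locally constant, hence a root of $Q$ by \eqref{eq:D}, and Step III would give $\nabla A=0$. As $r=m/2-1$, the number $m/2$ in Theorem \ref{thm:rot} cannot be replaced by $m/2-1$.
\end{remark}

\section{Biharmonic cmc hypersurfaces in $\s^{m+1}$ and $\s^n\times\R$}

A cmc hypersurface of $\s^{m+1}$ is proper-biharmonic if and only if $H\neq0$ and $|A|^2=m$ (see \cite{BMO1}). In the notation of the previous section, we then have
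$$
S=m<m(1+2H^2),\qquad\lambda_\pm=\pm1,\qquad m_\pm=\frac{m(1\pm H)}2.
$$

\begin{theorem}\label{thm:bih}
Let $\Sigma^m$, $m\geq3$, be a complete proper-biharmonic cmc hypersurface in $\s^{m+1}$. Then the following are equivalent:
\begin{enumerate}
\item $\Sigma^m$ is standard;
\item $\lm$ has multiplicity at least $m/2$ on a non-empty open set;
\item $\lm$ has a local maximum near which its multiplicity is constant and at least two;
\item $\lm$ is constant on a non-empty open set;
\item $\Sigma^m$ is $p$-rotational for some $p>m(1-H)/2$.
\end{enumerate}
In particular, if $\Sigma^m$ is compact and $\lm$ has constant multiplicity at least two, then $\Sigma^m$ is standard.
\end{theorem}

\begin{proof}
On the hypersurfaces \eqref{eq:standard}, $\lm=1$ has multiplicity $p=m$ or $p=m_1>m/2$, and they are $p$-rotational. So (1) implies the other statements.

Conversely, each of (2)--(5) implies that $\nabla A=0$. For (2) and (3) this is Theorem \ref{thm:gap}. In case (4), $\lm$ has constant multiplicity on a smaller open set, where it is Dupin and every point is a local maximum, so Theorem \ref{thm:gap} applies again. For (5) we use Proposition \ref{p:parallel}.

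Once $\nabla A=0$, equation \eqref{eq:simons} becomes $A^2=\id$. By Theorem \ref{thm:lawson}, and since $H>0$, the image of $\Sigma^m$ is one of the hypersurfaces \eqref{eq:standard}.
\end{proof}

\begin{corollary}
Let $\Sigma^m$, $m\geq3$, be a compact proper-biharmonic cmc hypersurface in $\s^{m+1}$ with non-zero Euler characteristic. If $\lm$ has constant multiplicity, for instance if the number of distinct principal curvatures is constant, then $\Sigma^m$ is standard.
\end{corollary}

\begin{proof}
If $\lm$ were simple, its eigenspaces would form a line field on $\Sigma^m$, and the Euler characteristic would vanish. Hence Theorem \ref{thm:bih} applies.
\end{proof}

We end with the corresponding classification in the product space.

\begin{corollary}
Let $\Sigma^n$, $n\geq4$, be a complete proper-biharmonic cmc hypersurface in $\s^n\times\R$, oriented by its mean curvature vector. Assume that its largest principal curvature either has multiplicity at least $(n-1)/2$ on a non-empty open set, or has a local maximum near which its multiplicity is constant and at least two. Then the image of $\Sigma^n$ is
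$$
\s^{n-1}(2)\times\R\qquad\text{or}\qquad\s^{m_1}(2)\times\s^{m_2}(2)\times\R,
$$
where $m_1+m_2=n-1$ and $m_1\neq m_2$.
\end{corollary}

\begin{proof}
By \cite[Corollary 4.6]{FOR}, every proper-biharmonic cmc hypersurface of $\s^n\times\R$ is an open part of a vertical cylinder over a proper-biharmonic cmc hypersurface of $\s^n$. Thus the universal cover of $\Sigma^n$ is $\Sigma^{n-1}\times\R$, with $\Sigma^{n-1}$ complete. The principal curvatures of the cylinder are those of $\Sigma^{n-1}$ together with $0$. The largest one is positive, so it is the same for both hypersurfaces and has the same multiplicity. We conclude by applying Theorem \ref{thm:bih} to $\Sigma^{n-1}$.
\end{proof}

\end{document}
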